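\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\tM}{\wt{M}}
\newcommand{\tg}{\wt{g}}
\newcommand{\td}{\wt{d}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

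\title[A short proof of the threshold for disjoint data]{The sharp spectral threshold in the\\ disjoint data inverse problem:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that waves on a connected, closed Riemannian manifold are emitted from one open set and recorded on another. Ylinen showed that the recordings determine the manifold when eigenfunctions obey local lower bounds of size $e^{-C\lambda^\theta}$ with $\theta<1/2$, and that they need not do so when $\theta=1/2$. We give short proofs of both statements, including the extension of the first to Ingham's class. For uniqueness, we compare the arrival times of two waves and deduce that the identification of the receiver sets extends across balls of a fixed radius. This replaces the global reconstruction by the boundary control method. For nonuniqueness, we exhibit two metrics on the $n$-torus whose data agree because of the identity $A(AB-BA)A=AB-BA$ in $\mathrm{SL}_2(\R)$.
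\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a smooth, connected, closed Riemannian manifold of dimension at least two, with Laplace--Beltrami operator $\Delta$. Given $s\in C_c^\infty((0,\infty)\times M)$, write $v^s$ for the solution of
\begin{equation}\label{eq:wave}
(\partial_t^2-\Delta)v=s\quad\text{in }(0,\infty)\times M,
\qquad v|_{t=0}=\partial_tv|_{t=0}=0 .
\end{equation}
Two nonempty open sets $S,R\subset M$ hold the sources and the receivers. The \emph{data} are the smooth manifolds $S$ and $R$ and the map
\[
C_c^\infty((0,\infty)\times S)\ni s\longmapsto v^s|_{(0,\infty)\times R}.
\]
No metric is given, even on $S$ and $R$, and the two sets may be far apart. The \emph{disjoint data inverse problem} asks whether the data determine $(M,g)$.

Ylinen \cite{Yli26} found that the answer depends on how small an eigenfunction can be on these sets. The purpose of this paper is to give a simpler proof of his theorem.

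\subsection{Description of main results}

We say that an open set $U\subset M$ \emph{has exponent} $\theta\ge0$ if there are $c,C>0$ such that
\begin{equation}\label{eq:exponent}
\norm{\phi}_{L^2(U)}\ge c\,e^{-C\lambda^\theta}\norm{\phi}_{L^2(M)}
\quad\text{whenever}\quad -\Delta\phi=\lambda\phi .
\end{equation}
Every nonempty open set has exponent $1/2$ \cite[Theorem~14.6]{JL99}. Consider a second manifold $(\tM,\tg)$ with source and receiver sets $\wt S$ and $\wt R$, identified with $S$ and $R$ by diffeomorphisms.

\begin{theorem}[Ylinen]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If the data agree, and $R$ and $\wt R$ have exponents less than $1/2$, then there is a Riemannian isometry $M\to\tM$ extending both identifications.
\item The same conclusion holds if the data agree and $S$ and $R$ have exponents less than $1/2$. Here nothing is required of $\tM$.
\item In each dimension $n\ge2$, there are two nonisometric connected, closed Riemannian manifolds whose data agree.
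\end{enumerate}
\end{theorem}

Parts (1) and (2) are Corollary~\ref{cor:subcritical}, and part (3) is Theorem~\ref{thm:nonuniqueness}. We also prove the finer uniqueness statements of \cite{Yli26}: the criterion in terms of the maps that match eigenfunctions (Theorem~\ref{thm:criterion}), the version for general admissible bounds (Theorem~\ref{thm:bounds}), and the two cases that need no bound (Corollary~\ref{cor:overlap}). For part (3) we use a different explicit example from the one in \cite{Yli26}.

The uniqueness proof runs as follows. Equal data match each eigenfunction on $M$ with an eigenfunction on $\tM$ that has the same values on the receiver set. The eigenfunction bounds let us transplant a bump function, concentrated near any point $p\in M$, to $\tM$. The two resulting waves coincide on the receiver set, so they arrive there at the same times. This yields an inequality between distance functions, and by symmetry an equality, on a ball whose radius depends only on the injectivity radii. Differentiating the equality shows that the normal coordinates of the two manifolds define an isometry on this ball. The matched eigenfunctions then agree on the whole ball, and we can start again from any of its points.

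For nonuniqueness we place four copies of one asymmetric bump on a flat torus in two ways. After separation of variables, the data are determined by the matrix $T_1^{-1}-T_2$, where $T_1$ and $T_2$ are the transfer matrices along the two arcs between source and receiver. The Cayley--Hamilton theorem shows that this matrix is the same for both placements.

\subsection{Relation to previous work}

For $S=R$, uniqueness was proved by Helin, Lassas, Oksanen, and Saksala \cite{HLOS18}, using the boundary control method of Belishev \cite{Bel87} and Belishev and Kurylev \cite{BK92}; see also \cite{KKL01}. Lassas and Oksanen \cite{LO14} treated disjoint parts of a boundary under a lower bound for eigenfunctions, and the case $\theta=0$ on closed manifolds is due to Lassas, Nursultanov, Oksanen, and Ylinen \cite{LNOY24}. Feizmohammadi, Krupchyk, and Uhlmann \cite{FKU24} recovered a manifold from unnormalized eigenfunctions on an open set. They combined a bound with $\theta=0$ and Tataru's theorem, under a further hypothesis on antipodal points. Our Theorem~\ref{thm:rigidity} is a statement of that type, without the antipodal hypothesis.

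The closest work is \cite{Yli26}, and we take several ideas from it. These are the cross-spectral data and matching maps of Section~\ref{sec:problem}, the construction of bump functions by wave mollification \cite{CGT82} with Ingham's functions \cite{Ing34}, and the use of warped products built from blocks. Warped products were used earlier for the Calder\'on problem with disjoint data by Daud\'e, Kamran, and Nicoleau \cite{DKN19}. Everything that we borrow from \cite{Yli26} is proved again below.

The difference lies in the central arguments. The uniqueness proof of \cite{Yli26} builds a pair of weighted Hilbert spaces, uses them with approximate controllability to test inclusions between unions of balls, and then runs the reconstruction of \cite{HLOS18}. That reconstruction recovers cut distances, distance functions, the topology, the smooth structure, and the metric in turn. Lemma~\ref{lem:inequality} and Proposition~\ref{prop:extension} replace all of these steps. They never meet the cut locus, and they use no earlier solution of an inverse problem. The counterexample of \cite{Yli26} passes through a Liouville transform, a parity decomposition, Dirichlet and Neumann Green's functions, and a splitting theorem for isometries. We work directly on the circle, and exclude isometries by computing curvature along one geodesic.

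Some of our tools are familiar from elsewhere. Continuation through a chain of small neighborhoods appears in \cite{KKL01,KOP18} and in \cite[Section~9.4]{KLLY}. Reading a metric from gradients of distance functions is a standard step of the boundary control method \cite{KKL01}. The comparison of normal coordinates is Cartan's \cite{CE75}. The fact that $AB-BA$ intertwines $A,B\in\mathrm{SL}_2$ with their inverses is classical \cite{Jor78,Gol09}, and is closely related to the trace identities of Horowitz \cite{Hor72}.

\subsection{Outline of the paper}

Section~\ref{sec:problem} translates the data into spectral terms. Section~\ref{sec:uniqueness} proves uniqueness, and Section~\ref{sec:nonuniqueness} gives the counterexample. The last two sections are independent of each other.

\section{The disjoint data inverse problem}\label{sec:problem}

\subsection{Assumptions and notation}

\begin{assumption}\label{ass:standing}
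Throughout, $(M,g)$ and $(\tM,\tg)$ are smooth, connected, closed Riemannian manifolds of dimension at least two. The sets $S,R\subset M$ and $\wt S,\wt R\subset\tM$ are nonempty and open, and $\Phi_S\colon S\to\wt S$ and $\Phi_R\colon R\to\wt R$ are diffeomorphisms.
\end{assumption}

Functions are real-valued, an unmarked norm of a function is its $L^2$-norm over the whole manifold, and a tilde marks objects on $\tM$. We write $d$ for the Riemannian distance and $B(x,r)$ for open balls. For $\lambda\ge0$, let $E_\lambda:=\ker(\Delta+\lambda)$, which is zero unless $\lambda$ is an eigenvalue. The orthogonal projector $P_\lambda$ onto $E_\lambda$ has the kernel
\[
K_\lambda(x,y)=\sum_j\phi_j(x)\phi_j(y),
\]
where $(\phi_j)_j$ is an orthonormal basis of $E_\lambda$. For $u\in C^\infty(M)$, the wave with initial data $(u,0)$ is
\[
\W u(t,x):=\sum_\lambda\cos(t\sqrt\lambda)\,P_\lambda u(x),\qquad (t,x)\in\R\times M .
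\]

Apart from basic Riemannian geometry, the proofs use the following four standard facts.
\begin{itemize}
\item[(F1)] \emph{Eigenfunction expansions} \cite{Tay11}. If $u_\lambda\in E_\lambda$ and $\norm{u_\lambda}=O((1+\lambda)^{-N})$ for every $N$, then $\sum_\lambda u_\lambda$ converges absolutely in every $C^k(M)$. This applies to $u_\lambda=P_\lambda u$ for smooth $u$. In particular, eigenfunctions separate points.
\item[(F2)] \emph{Elliptic unique continuation} \cite{Aro57}. A solution of $(\Delta+\lambda)f=0$ on a connected open set is zero if it vanishes on a nonempty open subset.
\item[(F3)] \emph{Finite speed of propagation} \cite{Tay11}. The support of $\W u$ lies in $\{(t,x):d(x,\supp u)\le|t|\}$.
\item[(F4)] \emph{Tataru's theorem} \cite{Tat95}, in its global form \cite{KKL01,LL23}. If $V\subset M$ is open and $\W u=0$ on $(-T,T)\times V$, then $u(x)=0$ whenever $d(x,V)<T$.
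\end{itemize}

\subsection{Cross-spectral data and the matching maps}

\begin{definition}
The two manifolds have \emph{equivalent cross-spectral data} if the following holds with $c=1$:
\begin{equation}\label{eq:kernels}
K_\lambda(x,y)=c\,\wt K_\lambda(\Phi_S(x),\Phi_R(y)),\qquad \lambda\ge0,\quad x\in S,\quad y\in R .
\end{equation}
\end{definition}

By part (1) of the next lemma, this forces the eigenvalues to agree, so the definition is equivalent to the one in \cite{Yli26}. We allow a general constant in the lemma because the volume measure is not part of the data.

\begin{lemma}\label{lem:matching}
Assume that \eqref{eq:kernels} holds for some constant $c>0$.
\begin{enumerate}
\item For each $\lambda\ge0$, there are unique linear isomorphisms $G^S_\lambda,G^R_\lambda\colon E_\lambda\to\wt E_\lambda$ such that
\[
(G^S_\lambda\phi)\circ\Phi_S=\phi|_S\quad\text{and}\quad(G^R_\lambda\phi)\circ\Phi_R=\phi|_R,\qquad\phi\in E_\lambda .
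\]
\item The maps $\Phi_S$ and $\Phi_R$ are Riemannian isometries.
\item For each $\lambda\ge0$, we have $G^S_\lambda(G^R_\lambda)^*=c\,\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) we treat $S$; the argument for $R$ is symmetric.

(1) An element of $E_\lambda$ that is orthogonal to $K_\lambda(\cdot,y)$ for all $y\in R$ vanishes on $R$, and so is zero by (F2). These functions therefore span $E_\lambda$, and likewise on $\tM$. Hence \eqref{eq:kernels} gives
\[
\{\phi|_S:\phi\in E_\lambda\}=\{\wt\phi\circ\Phi_S:\wt\phi\in\wt E_\lambda\}.
\]
The maps $\phi\mapsto\phi|_S$ and $\wt\phi\mapsto\wt\phi\circ\Phi_S$ are injective by (F2), and the claim follows.

(2) By (1), the identity $\Delta(f\circ\Phi_S)=(\wt\Delta f)\circ\Phi_S$ holds for every eigenfunction $f$ on $\tM$. By (F1) it holds for every $f\in C^\infty(\tM)$. Comparing principal symbols gives $\Phi_S^*\tg=g$ on $S$.

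(3) The kernel of $G^S_\lambda(G^R_\lambda)^*$ is $\sum_j(G^S_\lambda\phi_j)(\wt x)\,(G^R_\lambda\phi_j)(\wt y)$. By \eqref{eq:kernels}, it equals $c\wt K_\lambda(\wt x,\wt y)$ on $\wt S\times\wt R$. Applying (F2) in each variable extends the equality to $\tM\times\tM$.
\end{proof}

\subsection{Equivalent formulations}

Condition (D2) below is the precise meaning of ``the data agree'' in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:data}
The following conditions are equivalent.
\begin{itemize}
\item[(D1)] The manifolds have equivalent cross-spectral data.
\item[(D2)] If $\wt s\in C_c^\infty((0,\infty)\times\wt S)$ and $s(t,x)=\wt s(t,\Phi_S(x))$, then $v^s(t,y)=\wt v^{\,\wt s}(t,\Phi_R(y))$ for all $t>0$ and $y\in R$.
\item[(D3)] If $\wt\psi\in C_c^\infty(\wt S)$ and $\psi=\wt\psi\circ\Phi_S$, then
\[
\bigl((-\Delta-z)^{-1}\psi\bigr)(y)=\bigl((-\wt\Delta-z)^{-1}\wt\psi\bigr)(\Phi_R(y)),\qquad z<0,\quad y\in R .
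\]
\end{itemize}
\end{proposition}

\begin{proof}
(D1) $\Rightarrow$ (D2). By Lemma~\ref{lem:matching}, $\Phi_S$ preserves volume. So for $\psi,\wt\psi$ as in (D3),
\begin{equation}\label{eq:projectors}
P_\lambda\psi(y)=\wt P_\lambda\wt\psi(\Phi_R(y)),\qquad\lambda\ge0,\quad y\in R .
\end{equation}
Now use Duhamel's formula, in which the quotient is read as $t-\tau$ for $\lambda=0$:
\[
v^s(t)=\sum_\lambda\int_0^t\frac{\sin((t-\tau)\sqrt\lambda)}{\sqrt\lambda}\,P_\lambda s(\tau)\,d\tau .
\]

(D2) $\Rightarrow$ (D3). Take $s(t,x)=\eta(t)\psi(x)$, where $\eta\in C_c^\infty((0,\infty))$ is nonnegative and nonzero. By Duhamel's formula and (F1), the Laplace transform of $v^s(\cdot,y)$ at $\sigma>0$ is $((\sigma^2-\Delta)^{-1}\psi)(y)$ times the positive number $\int e^{-\sigma t}\eta(t)\,dt$. The same is true on $\tM$.

(D3) $\Rightarrow$ (D1). The left side in (D3) is $\sum_\lambda P_\lambda\psi(y)/(\lambda-z)$, with absolutely summable numerators. Thus both sides extend meromorphically in $z$, and their residues give \eqref{eq:projectors}. Since $\psi$ is arbitrary,
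\[
K_\lambda(x,y)=J(x)\,\wt K_\lambda(\Phi_S(x),\Phi_R(y))\quad\text{on }S\times R,
\]
where $J>0$ is the Jacobian of $\Phi_S$. The kernels $K_0$ and $\wt K_0$ are positive constants, so $J$ is constant. By Lemma~\ref{lem:matching}, $\Phi_S$ is an isometry, and hence $J=1$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

The maps $G^R_\lambda$ need not be unitary. We show that if their norms and those of their inverses grow slowly enough, then they all come from a single isometry.

\subsection{Admissible weights}

Write $\widehat\rho(\omega):=\int e^{-i\omega t}\rho(t)\,dt$.

\begin{definition}\label{def:admissible}
A family $(w_\lambda)$ of nonnegative numbers, indexed by the eigenvalues, is \emph{admissible} if for each $\delta>0$ there is $\rho\in L^1(\R)$ with
\[
\supp\rho\subset[-\delta,\delta],\qquad\int\rho\,dt=1,\qquad\sup_\lambda w_\lambda\,|\widehat\rho(\sqrt\lambda)|<\infty .
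\]
\end{definition}

Admissibility is preserved if we decrease the weights, multiply them by a constant, or change finitely many of them. The exponential of any ``admissible Fourier-decay bound'' of \cite{Yli26} is admissible in our sense.

\begin{lemma}[Ingham \cite{Ing34}]\label{lem:ingham}
Let $\alpha\colon[1,\infty)\to(0,\infty)$ be nonincreasing, with $\int_1^\infty\alpha(\omega)\,\omega^{-1}d\omega<\infty$. If $w_\lambda\le\exp(\sqrt\lambda\,\alpha(\sqrt\lambda))$ for $\lambda\ge1$, then $(w_\lambda)$ is admissible.
\end{lemma}

\begin{proof}
The hypothesis gives $\sum_k\alpha(2^k)<\infty$. Put $N_k:=\lceil2^{k+1}\alpha(2^k)\rceil$, and choose $k_0\ge0$ with $\sum_{k\ge k_0}e\,2^{-k}N_k\le\delta$. For each $k\ge k_0$, take $N_k$ random variables uniformly distributed on $[-e2^{-k},e2^{-k}]$, all of them independent. Their total sum has a density $\rho$ supported in $[-\delta,\delta]$, and
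\[
\widehat\rho(\omega)=\prod_{k\ge k_0}\Bigl(\frac{\sin(e2^{-k}\omega)}{e2^{-k}\omega}\Bigr)^{N_k}.
\]
If $2^k\le\omega<2^{k+1}$ with $k\ge k_0$, the $k$th factor gives $|\widehat\rho(\omega)|\le e^{-N_k}\le e^{-\omega\alpha(\omega)}$. This covers all but finitely many of the numbers $\omega=\sqrt\lambda$.
\end{proof}

\subsection{Arrival times}

\begin{lemma}\label{lem:arrival}
For every nonzero $u\in C^\infty(M)$ and every $z\in M$,
\[
d(z,\supp u)=\inf\{|t|:(t,z)\in\supp\W u\}.
\]
\end{lemma}

\begin{proof}
Call the infimum $\tau$. By (F3), $d(z,\supp u)\le\tau$. If $0<T<\tau$, the compact set $[-T,T]\times\{z\}$ misses $\supp\W u$, so $\W u=0$ on $[-T,T]\times V$ for some neighborhood $V$ of $z$. By (F4), $d(z,\supp u)\ge T$.
\end{proof}

\begin{definition}\label{def:realize}
Let $G=(G_\lambda)_{\lambda\ge0}$ be a family of linear isomorphisms $G_\lambda\colon E_\lambda\to\wt E_\lambda$.
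\begin{enumerate}
\item We call $G$ \emph{tame} if $(\norm{G_\lambda})$ and $(\norm{G_\lambda^{-1}})$ are both admissible.
\item A Riemannian isometry $\Psi$ from a nonempty open set $V\subset M$ onto an open subset of $\tM$ \emph{realizes} $G$ if
\[
(G_\lambda\phi)\circ\Psi=\phi|_V\qquad\text{for all $\lambda\ge0$ and $\phi\in E_\lambda$.}
\]
\end{enumerate}
\end{definition}

Both notions are symmetric in the two manifolds. If $G$ is tame and $\Psi$ realizes $G$, then $G^{-1}:=(G_\lambda^{-1})$ is tame and $\Psi^{-1}$ realizes $G^{-1}$.

\begin{lemma}\label{lem:inequality}
Suppose that $G$ is tame and that $\Psi\colon V\to\tM$ realizes $G$. For any $y\in V$ and $p\in M$, there is $\wt p\in\tM$ such that
\begin{equation}\label{eq:inequality}
\td(\Psi(z),\wt p)\ge d(z,p)\quad\text{for all }z\in V,\quad\text{with equality at }z=y .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta>0$. Take a nonzero $\chi\ge0$ in $C_c^\infty(B(p,\delta))$, and take $\rho$ as in Definition~\ref{def:admissible} for the weights $\norm{G_\lambda}$. With $m_\lambda:=\operatorname{Re}\widehat\rho(\sqrt\lambda)$, define
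\[
u:=\int\rho(t)\,\W\chi(t,\cdot)\,dt=\sum_\lambda m_\lambda P_\lambda\chi,
\qquad
\wt u:=\sum_\lambda m_\lambda G_\lambda P_\lambda\chi .
\]
The numbers $m_\lambda$ and $m_\lambda\norm{G_\lambda}$ are bounded, so $u$ and $\wt u$ are smooth by (F1). Neither is zero, because $m_0=1$ and $P_0\chi\ne0$. By (F3), $\supp u\subset B(p,2\delta)$.

Since $\Psi$ realizes $G$, a termwise comparison gives $\W u(t,z)=\wt\W\wt u(t,\Psi(z))$ on $\R\times V$. As $\Psi$ is a homeomorphism between open sets, Lemma~\ref{lem:arrival} on the two manifolds yields
\[
\td(\Psi(z),\supp\wt u)=d(z,\supp u),\qquad z\in V .
\]
The right side is within $2\delta$ of $d(z,p)$. So if $\wt p_\delta$ is a point of $\supp\wt u$ nearest to $\Psi(y)$, then
\[
\td(\Psi(z),\wt p_\delta)\ge d(z,p)-2\delta\quad(z\in V),
\qquad
\td(\Psi(y),\wt p_\delta)\le d(y,p)+2\delta .
\]
Let $\wt p$ be a limit point of $\wt p_\delta$ as $\delta\to0$.
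\end{proof}

\subsection{Extension across a ball}

Let $r_0>0$ be the smaller of the injectivity radii of $M$ and $\tM$. On either manifold, the squared distance is smooth on the set of pairs at distance less than $r_0$, and there
\begin{equation}\label{eq:gradient}
\nabla_z\tfrac12d(z,p)^2=-\exp_z^{-1}p .
\end{equation}

\begin{proposition}\label{prop:extension}
Suppose that $G$ is tame and is realized by a map $\Psi_0$ defined near $y\in M$. Then $G$ is realized by a map defined on $B(y,r_0)$.
\end{proposition}

\begin{proof}
Put $\wt y:=\Psi_0(y)$ and $B:=B(y,r_0)$, and consider the diffeomorphism
\[
\Psi:=\exp_{\wt y}\circ\,(d\Psi_0)_y\circ\exp_y^{-1}\colon B\to\wt B(\wt y,r_0).
\]
Isometries preserve geodesics, so $\Psi=\Psi_0$ on a small ball $V\subset B$ centered at $y$. We proceed in three steps.

(i) \emph{We have $\td(\Psi(z),\Psi(p))=d(z,p)$ for all $z\in V$ and $p\in B$.}

Fix $p\in B$, and let $\wt p$ be given by Lemma~\ref{lem:inequality} for $\Psi|_V$. Then $\td(\wt y,\wt p)=d(y,p)<r_0$. The function
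\[
z\longmapsto\td(\Psi(z),\wt p)^2-d(z,p)^2
\]
is therefore smooth near $y$, and by \eqref{eq:inequality} it has a minimum at $y$. By \eqref{eq:gradient}, the vanishing of its gradient reads $(d\Psi_0)_y^*\exp_{\wt y}^{-1}\wt p=\exp_y^{-1}p$. As $(d\Psi_0)_y$ is orthogonal, this says that $\wt p=\Psi(p)$. Hence $\td(\Psi(z),\Psi(p))\ge d(z,p)$ for $z\in V$. The same argument for $G^{-1}$ and $\Psi^{-1}$ gives the opposite inequality.

(ii) \emph{The map $\Psi$ is a Riemannian isometry.}

Fix $p\in B$, and let $z$ range over the open set $V\cap B(p,r_0)$, which contains $y$. Square the identity in (i) and take the gradient in $p$. With $L:=((d\Psi_p)^*)^{-1}$, we get
\[
\exp_{\Psi(p)}^{-1}\Psi(z)=L\exp_p^{-1}z .
\]
By (i), the vectors $\exp_{\Psi(p)}^{-1}\Psi(z)$ and $\exp_p^{-1}z$ have the same length. The vectors $\exp_p^{-1}z$ fill a nonempty open subset of $T_pM$, so the quadratic forms $|L\xi|^2$ and $|\xi|^2$ agree on an open set, and hence everywhere. Thus $L$ is orthogonal, and so is $d\Psi_p$.

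(iii) \emph{The map $\Psi$ realizes $G$.}

Let $\phi\in E_\lambda$. By (ii), $f:=(G_\lambda\phi)\circ\Psi-\phi$ solves $(\Delta+\lambda)f=0$ on $B$. It vanishes on $V$, so it vanishes on $B$ by (F2).
\end{proof}

\begin{theorem}\label{thm:rigidity}
If a tame family $G$ is realized on some nonempty open set, then it is realized by a Riemannian isometry $\Phi$ of $M$ onto $\tM$. Every map that realizes $G$ is a restriction of $\Phi$.
\end{theorem}

\begin{proof}
Let $\Omega\ne\emptyset$ be the union of the domains of all maps that realize $G$. By Proposition~\ref{prop:extension}, $\Omega$ contains the ball of radius $r_0$ about each of its points. So $\Omega$ is open and closed, and $\Omega=M$.

Let $\Psi$ and $\Psi'$ realize $G$ and be defined at $p$ and $p'$. Eigenfunctions separate points on both manifolds, and each $G_\lambda$ is onto. Therefore
\[
\Psi(p)=\Psi'(p')\iff\phi(p)=\phi(p')\text{ for every eigenfunction }\phi\iff p=p' .
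\]
So the maps that realize $G$ fit together to form an injective local isometry $\Phi\colon M\to\tM$. Its image is open and compact, and hence equals $\tM$.
\end{proof}

\subsection{Uniqueness results}

With equivalent data, Lemma~\ref{lem:matching} shows that $\Phi_S$ realizes $G^S:=(G^S_\lambda)$, that $\Phi_R$ realizes $G^R:=(G^R_\lambda)$, and that
\begin{equation}\label{eq:adjoint}
(G^R_\lambda)^*=(G^S_\lambda)^{-1}.
\end{equation}

\begin{theorem}\label{thm:criterion}
Assume that the manifolds have equivalent cross-spectral data. There is a Riemannian isometry $\Phi\colon M\to\tM$ extending $\Phi_S$ and $\Phi_R$ if and only if $G^R$ is tame. In that case $G^R_\lambda\phi=\phi\circ\Phi^{-1}$ for all $\lambda$ and $\phi\in E_\lambda$.
\end{theorem}

\begin{proof}
If $G^R$ is tame, Theorem~\ref{thm:rigidity} gives an isometry $\Phi$ that realizes $G^R$ and extends $\Phi_R$. Then each $G^R_\lambda$ is unitary, so $G^S=G^R$ by \eqref{eq:adjoint}. Thus $\Phi_S$ also realizes $G^R$, and is a restriction of $\Phi$.

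Conversely, if an isometry $\Phi$ extends $\Phi_R$, then $G^R_\lambda\phi=\phi\circ\Phi^{-1}$ by the uniqueness in Lemma~\ref{lem:matching}. These maps are unitary, so $G^R$ is tame.
\end{proof}

Say that an open set $U\subset M$ \emph{has an admissible bound} if, for some admissible $(w_\lambda)$,
\[
\norm\phi\le w_\lambda\norm\phi_{L^2(U)}\qquad\text{for every eigenvalue $\lambda$ and all $\phi\in E_\lambda$.}
\]

\begin{theorem}\label{thm:bounds}
Assume that the manifolds have equivalent cross-spectral data. Suppose that $R$ has an admissible bound, and that at least one of $\wt R$ and $S$ has one. Then there is a Riemannian isometry $M\to\tM$ extending $\Phi_S$ and $\Phi_R$.
\end{theorem}

\begin{proof}
Since $\Phi_R$ preserves volume, the bound on $R$ gives
\[
\norm\phi\le w_\lambda\norm\phi_{L^2(R)}=w_\lambda\norm{G^R_\lambda\phi}_{L^2(\wt R)}\le w_\lambda\norm{G^R_\lambda\phi},\qquad\phi\in E_\lambda .
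\]
So $(\norm{(G^R_\lambda)^{-1}})$ is admissible. In the same way, a bound on $\wt R$ controls $\norm{G^R_\lambda}$, and a bound on $S$ controls $\norm{(G^S_\lambda)^{-1}}$, which equals $\norm{G^R_\lambda}$ by \eqref{eq:adjoint}. In either case $G^R$ is tame, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{corollary}\label{cor:subcritical}
Parts \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} hold. They remain true if, for $\lambda\ge1$, the power $\lambda^\theta$ in \eqref{eq:exponent} is replaced by $\sqrt\lambda\,\alpha(\sqrt\lambda)$, with $\alpha$ as in Lemma~\ref{lem:ingham}.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:ingham} applied to $C\alpha$, these estimates are admissible bounds. A power with $\theta<1/2$ is the case $\alpha(\omega)=\omega^{2\theta-1}$. Now use Proposition~\ref{prop:data} and Theorem~\ref{thm:bounds}.
\end{proof}

The results of \cite{Yli26} that need no eigenfunction bound follow as well. They include the case $S=R$ for closed manifolds, which is thus a consequence of the argument.

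\begin{corollary}\label{cor:overlap}
With equivalent cross-spectral data, the conclusion of Theorem~\ref{thm:bounds} holds under either of the following hypotheses.
\begin{enumerate}
\item A connected open set $U$ meets both $S$ and $R$, and some Riemannian isometry $\Psi$ of $U$ onto an open subset of $\tM$ agrees with $\Phi_S$ on $U\cap S$ and with $\Phi_R$ on $U\cap R$.
\item The sets $S$ and $R$ intersect.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By (F2), both $(G^S_\lambda\phi)\circ\Psi$ and $(G^R_\lambda\phi)\circ\Psi$ equal $\phi$ on $U$. By (F2) again, $G^S_\lambda=G^R_\lambda$. So $G^R_\lambda$ is unitary by \eqref{eq:adjoint}, and Theorem~\ref{thm:criterion} applies.

(2) Let $y\in S\cap R$. Summing \eqref{eq:projectors} over $\lambda$ gives $\wt\psi(\Phi_S(y))=\wt\psi(\Phi_R(y))$ for every $\wt\psi\in C_c^\infty(\wt S)$. Hence $\Phi_S=\Phi_R$ on $S\cap R$, and (1) applies to a ball in $S\cap R$.
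\end{proof}

\section{Nonuniqueness}\label{sec:nonuniqueness}

\subsection{Setting}

Fix $n\ge2$ and put $m:=n-1$. Let $(F,h)$ be the flat torus $(\R/2\pi\Z)^m$, and set
\[
M=\tM:=(\R/10\Z)\times F,\qquad S=\wt S:=(0,\tfrac14)\times F,\qquad R=\wt R:=(2,\tfrac94)\times F,
\]
with the identity maps as $\Phi_S$ and $\Phi_R$. A \emph{profile} is a smooth $10$-periodic function $a\colon\R\to[1,\infty)$ that equals $1$ on $[0,\frac14]\cup[2,\frac94]$. It defines the metric
\[
g_a:=dr^2+a(r)^2h,\qquad\text{for which}\qquad\Delta=a^{-m}\partial_r(a^m\partial_r)+a^{-2}\Delta_h .
\]

\subsection{Reduction of the data to one matrix}

For $\mu\ge0$ and $z<0$, consider the system
\begin{equation}\label{eq:system}
Y'=N_aY,\qquad N_a:=\begin{bmatrix}0&a^{-m}\\ a^m(\mu a^{-2}-z)&0\end{bmatrix}.
\end{equation}
Its transfer matrices have determinant one, since $\tr N_a=0$. Let $T_1$ be the transfer matrix from $r=0$ to $r=2$, and $T_2$ the one from $r=2$ to $r=10$. Define $\wt T_1$ and $\wt T_2$ in the same way from a second profile $\wt a$.

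\begin{lemma}\label{lem:reduction}
If $T_1^{-1}-T_2=\wt T_1^{-1}-\wt T_2$ for all $\mu\ge0$ and $z<0$, then $g_a$ and $g_{\wt a}$ have equivalent cross-spectral data.
\end{lemma}

\begin{proof}
We check (D3). Let $\psi\in C_c^\infty(S)$ and $u:=(-\Delta-z)^{-1}\psi$. Fix a function $\varphi$ on $F$ with $-\Delta_h\varphi=\mu\varphi$, and let $f(r)$ and $\chi(r)$ be the inner products of $u(r,\cdot)$ and $\psi(r,\cdot)$ with $\varphi$ in $L^2(F)$. Since $a=1$ on $\supp\chi$,
\begin{equation}\label{eq:ode}
-(a^mf')'+a^m(\mu a^{-2}-z)f=\chi .
\end{equation}
Thus $Y:=(f,a^mf')^{\mathsf T}$ is a $10$-periodic solution of $Y'=N_aY-(0,\chi)^{\mathsf T}$. Let $N_1$ be the constant matrix obtained from $N_a$ by setting $a=1$. Variation of constants gives
\[
Y(2)=T_1\bigl(Y(0)+\xi\bigr),\qquad\xi:=-\int_0^{1/4}e^{-rN_1}\begin{bmatrix}0\\\chi(r)\end{bmatrix}dr ,
\]
while $Y(0)=Y(10)=T_2Y(2)$. Therefore
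\[
(T_1^{-1}-T_2)\,Y(2)=\xi ,
\]
and $\xi$ does not depend on the profile.

The matrix $T_1^{-1}-T_2$ is invertible. Indeed, a vector in its kernel is the value at $r=2$ of a solution of \eqref{eq:system} with equal values at $0$ and $10$. The first component $f_0$ of that solution is periodic and solves \eqref{eq:ode} with $\chi=0$. Multiplying by $f_0$ and integrating over a period gives $f_0=0$, because $z<0$.

Hence $Y(2)$ is the same for both profiles, and so is $Y(r)=e^{(r-2)N_1}Y(2)$ for $2\le r\le\frac94$. The eigenfunctions $\varphi$ are complete in $L^2(F)$, so $u|_R$ is the same for both metrics.
\end{proof}

\subsection{Reduction of isometries to the profiles}

\begin{lemma}\label{lem:isometry}
Let $a$ and $\wt a$ be profiles, with $a$ nonconstant. If $(M,g_a)$ and $(M,g_{\wt a})$ are isometric, then $a(r)=\wt a(\varepsilon r+c)$ for some $\varepsilon\in\{-1,1\}$ and $c\in\R$, and all $r\in\R$.
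\end{lemma}

\begin{proof}
The curves $r\mapsto(r,y)$ are unit-speed geodesics. The curvature formulas for a warped product with flat fiber \cite[Chapter~7]{ONe83} give
\[
\Ric(\partial_r,\partial_r)=-m\frac{a''}{a},\qquad\kappa=-2m\frac{a''}{a}-m(m-1)\Bigl(\frac{a'}{a}\Bigr)^2,
\]
where $\kappa$ is the scalar curvature. The function $\kappa(r)$ vanishes on $(0,\frac14)$ and is negative at a point where $a''>0$. So $\kappa'(r_1)\ne0$ for some $r_1$.

An isometry $\Phi$ carries $\nabla\kappa=\kappa'\partial_r$ to $\nabla\wt\kappa=\wt\kappa'\partial_r$. At a point $(r_1,y)$ it therefore sends $\partial_r$ to $\varepsilon\partial_r$, with $\varepsilon=\pm1$. Following the geodesic through this point, we get $\Phi(r,y)=(\varepsilon r+c,\wt y)$ for all $r$, with fixed $c$ and $\wt y$.

Put $\hat a(r):=\wt a(\varepsilon r+c)$. Equality of the Ricci curvatures along the two geodesics gives $\hat a''/\hat a=a''/a$, so the Wronskian $a^2(\hat a/a)'$ is constant. It vanishes at a maximum of the periodic function $\hat a/a$, and hence $\hat a/a$ is constant. Both $a$ and $\hat a$ have minimum $1$, so $\hat a=a$.
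\end{proof}

\subsection{A matrix identity}

\begin{lemma}\label{lem:identity}
For all $A,B\in\mathrm{SL}_2(\R)$,
\[
(AB)^{-1}-BAA\,(BA)\,AAB=(BA)^{-1}-BAA\,(AB)\,AAB .
\]
\end{lemma}

\begin{proof}
Put $X:=AB-BA$ and $t:=\tr A$. By Cayley--Hamilton, $A^2=tA-I$, so
\[
AXA=(tA-I)BA-AB(tA-I)=X .
\]
In the same way $BXB=X$, and hence $BAA\,X\,AAB=X$. Next, $Q^{-1}=(\tr Q)I-Q$ for $Q\in\mathrm{SL}_2(\R)$, and $\tr AB=\tr BA$. This gives $(AB)^{-1}-(BA)^{-1}=-X$. The difference of the two sides in the lemma is therefore $-X+X=0$.
\end{proof}

\subsection{Nonisometric tori with the same data}

Choose $b\in C^\infty(\R)$ that is positive on $(\frac14,\frac34)$, zero elsewhere, and not invariant under $r\mapsto1-r$. Define
\begin{align*}
a(r)&:=1+\sum_{j\in\mathcal J+10\Z}b(r-j),&\mathcal J&:=\{0,2,6,9\},\\
\wt a(r)&:=1+\sum_{j\in\wt{\mathcal J}+10\Z}b(r-j),&\wt{\mathcal J}&:=\{1,2,5,9\}.
\end{align*}
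Both functions are profiles.

\begin{theorem}\label{thm:nonuniqueness}
For every $n\ge2$, the $n$-dimensional manifolds $(M,g_a)$ and $(M,g_{\wt a})$ have equivalent cross-spectral data, but there is no Riemannian isometry between them. In particular, part \textup{(3)} of Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
Fix $\mu\ge0$ and $z<0$. Let $A$ and $B$ be the transfer matrices of \eqref{eq:system} across $[0,1]$ for the warping functions $1$ and $1+b$, respectively. The transfer matrices across the intervals $[j,j+1]$ are as follows:
\[
\begin{array}{c|cc|cccccccc}
j&0&1&2&3&4&5&6&7&8&9\\\hline
a&B&A&B&A&A&A&B&A&A&B\\
\wt a&A&B&B&A&A&B&A&A&A&B
\end{array}
\]
Later intervals multiply on the left, so
\[
T_1=AB,\quad T_2=BAA\,(BA)\,AAB,\qquad\wt T_1=BA,\quad\wt T_2=BAA\,(AB)\,AAB .
\]
By Lemmas~\ref{lem:identity} and~\ref{lem:reduction}, the cross-spectral data are equivalent. By Proposition~\ref{prop:data}, the wave data agree.

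Suppose that the manifolds are isometric, and let $\varepsilon$ and $c$ be given by Lemma~\ref{lem:isometry}. The map $r\mapsto\varepsilon r+c$ sends each component $j+(\frac14,\frac34)$ of $\{a>1\}$ onto a component of $\{\wt a>1\}$. If $\varepsilon=-1$, this forces $b(r)=b(1-r)$ for all $r$, contrary to the choice of $b$. If $\varepsilon=1$, then $c\in\Z$ and $\mathcal J+c=\wt{\mathcal J}$ modulo $10$. The only consecutive residues in $\mathcal J$ are $9,0$, and the only ones in $\wt{\mathcal J}$ are $1,2$, so $c\equiv2$. But $2\in\mathcal J$ and $4\notin\wt{\mathcal J}$, a contradiction.
\end{proof}

All four source and receiver sets in this example have exponent $1/2$. So neither (1) nor (2) of Theorem~\ref{thm:main} extends to that exponent.

\begin{remark}
For $n\ge3$, the examples in \cite{Yli26} allow any closed, simply connected fiber $(F,h)$, and so do ours. Lemma~\ref{lem:reduction} and the formula for $\Ric(\partial_r,\partial_r)$ do not use flatness. For a simply connected fiber, the circles $r\mapsto(r,y)$ are exactly the shortest noncontractible loops in both metrics, so an isometry maps them to one another. This replaces the use of scalar curvature in Lemma~\ref{lem:isometry}.
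\end{remark}

\section*{Use of generative AI}

The proofs and the text of this paper were produced by Claude, a language model.

\end{document}
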